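\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\PC}{\Pr\nolimits_{PC}}
\newcommand{\PS}{\Pr\nolimits_{*}}
\newcommand{\eps}{\varepsilon}

\title{Cores of random 2-SAT formulae via an exact martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We give a short, self-contained proof of Kim's theorem on the core that the pure
literal algorithm leaves in the random 2-SAT formula $F(n,p)$. Let
$\lambda=p(2n-1)=1+\sigma$ with $\sigma\gg n^{-1/3}$, and let $\theta>0$ solve
$\theta=1-e^{-\theta\lambda}$. The core has $\theta^2n$ variables and
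$\theta^2\lambda n$ clauses, up to errors of order $(\theta n)^{1/2}$ with Gaussian
tails, and similar estimates hold for the kernel and for each type of variable. The
proof applies optional stopping to one explicit martingale. We also give short proofs
that the probability of satisfiability is $e^{-\Theta(\sigma^3n)}$ at
$\lambda=1+\sigma$, and $1-\frac{1+o(1)}{16\sigma^3n}$ at $\lambda=1-\sigma$ when
$n^{-1/3}\ll\sigma\ll1$.

\section{Introduction}

A 2-SAT formula on $n$ Boolean variables is a set of clauses $(y\vee z)$, where $y$ and
$z$ are literals of different variables. It is satisfiable if some truth assignment
makes all its clauses true. The random formula $F(n,p)$ contains each of the
$2n(n-1)$ possible clauses independently with probability $p$. Put $\lambda=p(2n-1)$.
Chv\'atal and Reed \cite{CR} and Goerdt \cite{Go} located the satisfiability threshold
at $\lambda=1$. Bollob\'as, Borgs, Chayes, Kim and Wilson \cite{BBCKW} showed that its
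window has width $\Theta(n^{-1/3})$.

A literal is \emph{pure} if it occurs and its negation does not. Deleting a clause that
contains a pure literal does not affect satisfiability. The pure literal algorithm
repeats this for as long as possible. What remains is the \emph{core} $F_C(n,p)$, the
largest subformula with no pure literal. Kim \cite{Kim} determined its structure all
the way down to the critical window, and used it to sharpen the estimates of
\cite{BBCKW}. Our purpose is to prove these results more simply.

A variable $x$ has \emph{type} $(i,j)$ if $x$ occurs $i$ times and $\bar x$ occurs $j$
times. For $i,j\ge1$, let $C_{n,p}(i,j)$ be the set of variables of type $(i,j)$ in the
core. Let $D_{n,p}(i,j)$ be the union of the $C_{n,p}(i',j')$ over $i'\ge i$,
$j'\ge j$, and let $M_{n,p}(i,j)$ count the occurrences of its variables in the core.
Write $C_{n,p}=D_{n,p}(1,1)$ and $K_{n,p}=C_{n,p}\setminus C_{n,p}(1,1)$.

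A connected formula whose variables all have type $(1,1)$ is a \emph{cycle}, and is
satisfiable. Discard the components of the core that are cycles. Then eliminate each
remaining variable $x$ of type $(1,1)$ by replacing $(y\vee x),(\bar x\vee z)$ with
$(y\vee z)$. The result is the \emph{kernel} $F_K(n,p)$. Its variable set is $K_{n,p}$,
and it is satisfiable exactly when $F(n,p)$ is.

One statement covers all these quantities. A \emph{weight of order} $k\ge2$ is a
function $f$ on pairs of non-negative integers that is non-decreasing in each argument,
satisfies $0\le f(i,j)\le i+j$, and vanishes when $ij=0$ or $i+j<k$. Set
\[
Z_f=\sum_{i,j\ge1}f(i,j)\,|C_{n,p}(i,j)|,\qquad \varphi_f(t)=\E f(X,Y),
\]
where $X,Y$ are independent $\Poi(t)$ variables. For $\lambda=1+\sigma>1$, let $\theta$
be the positive root of $\theta=1-e^{-\theta\lambda}$.

\medskip\noindent{\bf Convention.} We fix $\lambda_0>1$ and assume that
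$\lambda\le\lambda_0$ and that $n$ is large. In particular $\theta=\Theta(\sigma)$. The
letter $c$ denotes small positive constants. These and all implied constants depend
only on $\lambda_0$.

\begin{thm}\label{main}
Let $\lambda>1$, $0<\alpha\le c(\theta^3n)^{1/2}$ and
$\mu_\pm=\theta\lambda\pm\alpha(\theta n)^{-1/2}$. For every weight $f$ of order $k$
and every $\Delta>0$,
\begin{equation}\label{m1}
\Pr\big[Z_f\le n\varphi_f(\mu_-)-\Delta\ \text{ or }\ Z_f\ge n\varphi_f(\mu_+)+\Delta\big]
=O\big(e^{-c\min\{\Delta,\,\Delta^2/(\theta^kn)\}}+e^{-c\alpha^2}\big),
\end{equation}
and
\begin{equation}\label{m2}
\Pr\big[\,|Z_f-n\varphi_f(\theta\lambda)|\ge\alpha\theta^{k-3}(\theta^3n)^{1/2}\big]
=O\big(e^{-c\theta^{k-3}\alpha^2}+e^{-c\alpha^2}\big).
\end{equation}
Also, for all $i,j,\ell\ge1$,
\begin{equation}\label{m3}
\Pr\big[\,|D_{n,p}(i,j)|\ge\ell\,\big]
=O\big((n\mu_+^{i+j})^\ell/\ell!+e^{-c\alpha^2}\big).
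\end{equation}
\end{thm}

\begin{cor}\label{table}
Let $P_i=\Pr[\Poi(\theta\lambda)=i]$ and $Q_i=\Pr[\Poi(\theta\lambda)\ge i]$. The bound
\eqref{m2} holds for each quantity below, with the stated centre in place of
$n\varphi_f(\theta\lambda)$.
\[
\begin{array}{lll}
\text{quantity}&\text{centre}&k\\ \hline
|C_{n,p}(i,j)|&P_iP_j\,n&i+j\\
|D_{n,p}(i,j)|&Q_iQ_j\,n&i+j\\
|D_{n,p}(i,j)\cup D_{n,p}(j,i)|\quad(i\ge j)&(2Q_iQ_j-Q_i^2)\,n&i+j\\
M_{n,p}(i,j)&\theta\lambda(Q_{i-1}Q_j+Q_iQ_{j-1})\,n&i+j\\
|C_{n,p}|&\theta^2n&2\\
|F_C(n,p)|&\theta^2\lambda n&2\\
|K_{n,p}|&\theta^2(1-\lambda^2e^{-2\theta\lambda})\,n&3\\
|F_K(n,p)|&\theta^2\lambda(1-\lambda e^{-2\theta\lambda})\,n&3
\end{array}
\]
Here $|F|$ is the number of clauses of $F$.
\end{cor}

These statements contain Theorems 1.4 and 3.3 and Corollary 1.5 of \cite{Kim}, once
three slips in the printed versions are corrected.
\begin{itemize}
\item The range of $\alpha$ is printed there as $\alpha\ll(\theta n)^{1/2}$. The Main
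Lemma of \cite{Kim} has our range, and Remark~\ref{range} shows that the theorem is
false in the larger one.
\item The analogue of \eqref{m3} is printed without the factor $n$, and then fails for
$i=j=\ell=1$. The derivation in \cite{Kim} gives \eqref{m3} with a square root on the
first term, which is weaker.
\item We keep a constant factor in front of the exponentials. It can be absorbed when
the exponents are large. It is needed otherwise, since an integer cannot be close to a
centre equal to $1/2$.
\end{itemize}

The next two results are Theorems 1.7 and 1.8 of \cite{Kim}, the first with an explicit
error term.

\begin{thm}\label{sub}
Let $\lambda=1-\sigma$ with $n^{-1/3}\le\sigma<1$, and put $\rho=1/(\sigma^3n)$. Then
\[
\Pr[K_{n,p}\ne\emptyset]=\Big(\frac{15}{16}+O(\sigma+\rho)\Big)\rho,\qquad
\Pr[F(n,p)\text{ is unsatisfiable}]=\Big(\frac1{16}+O(\sigma+\rho)\Big)\rho .
\]
\end{thm}

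\begin{thm}\label{super}
If $\lambda=1+\sigma$ and $\sigma^3n$ is sufficiently large, then
$\Pr[F(n,p)\text{ is satisfiable}]=e^{-\Theta(\sigma^3n)}$.
\end{thm}

We use Kim's Poisson cloning model and cut-off line algorithm \cite{PCM,Kim}; Janson
and Luczak \cite{JL} use a similar process for $k$-cores. As in \cite{Kim},
Theorem~\ref{main} reduces to locating the level at which the algorithm stops. The
difficulty is that the number of occurrences of pure literals is a difference of two
counts, each fluctuating much more than the difference does. Kim overcomes this by
dividing the run into phases, resolving the variables of type $(1,1)$ in each phase,
propagating errors by induction, and bounding random walk excursions within the phases.
His cut-off line lemma and generalized Chernoff bound are used along the way. We know
of no other proof.

Here all of that is replaced by Lemma~\ref{mart}. The algorithm is a Markov chain in
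two coordinates, and this chain has an exponential martingale in closed form.
Describing a peeling process by a small Poissonized chain is a familiar device (see
Darling and Norris \cite{DN}), as is the use of exponential martingales. The new point
is the exact solution, in which the cancellation is a one-line computation.

Theorem~\ref{sub} is proved by counting a variant of the bicycles of \cite{CR}, without
using Theorem~\ref{main}. Dovgal \cite{Do} treats this regime by generating functions.
The order of the exponent in Theorem~\ref{super} is due to \cite{BBCKW}. For the lower
bound we follow Kim's argument. For the upper bound we build an hourglass in the sense
of \cite{BBCKW}, using two runs of the depth-first search of Krivelevich and Sudakov
\cite{KS}. Snow \cite{Sn} has used that search, and separately hourglasses, for a
related colouring problem.

Section~\ref{model} sets up the model and the algorithm. Section~\ref{core} proves
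Theorem~\ref{main} and Corollary~\ref{table}, and Section~\ref{window} proves
Theorems~\ref{sub} and~\ref{super}. No result of the cited papers is assumed.

\section{Poisson Cloning and the Cut-Off Line}\label{model}

{\bf The model.} Let $\lambda>1$ and $\nu=2np/(1-p)$, so that
$\lambda<\nu=\lambda+O(1/n)$. Take $N$ \emph{clones}. Give each of them, independently,
a uniform literal and a uniform \emph{position} in $[0,\nu]$. If $N$ is even, a uniform
perfect matching of the clones defines a multiformula with one clause for each pair.
Call it \emph{simple} if no clause is repeated and no clause uses a variable twice. We
use two laws for $N$.
\begin{itemize}
\item Under $\PC$, $N$ is $\Poi(2\nu n)$. The positions of the clones of the $2n$
literals then form independent Poisson processes of rate $1$.
\item Under $\PS$, $N=2m$ where $m$ is $\Poi(\nu n)$.
\end{itemize}
The following lemma takes the place of the equivalence theorem of \cite{PCM}.

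\begin{lem}\label{transfer}
(a) For every event $\mathcal E$, $\PS[\mathcal E]\le4\PC[\mathcal E]^{2/5}$.

(b) Under $\PS$, the multiformula is simple with probability $\Omega(1)$, and given
this it is distributed as $F(n,p)$. Without conditioning, it can be coupled to contain
$F(n,p)$.
\end{lem}

\begin{proof}
(a) Let $\pi_m=\Pr[\Poi(\nu n)=m]$ and $b_m=\binom{2m}m4^{-m}\le\min\{1,m^{-1/2}\}$.
Then $\pi_m^2=b_m\PC[N=2m]$. For $\beta\ge1$, let $I$ be the set of $m\ge0$ with
$|m-\nu n|\le\beta(\nu n)^{1/2}$. On $I$ the value of $\sqrt m$ varies by at most
$2\beta$, so $\sum_{m\in I}b_m\le1+4\beta\le5\beta$. The two laws agree given $N$, so
the Chebyshev and Cauchy--Schwarz inequalities give
\[
\PS[\mathcal E]\le\beta^{-2}+\sum_{m\in I}\pi_m\Pr[\mathcal E\mid N=2m]
\le\beta^{-2}+(5\beta\PC[\mathcal E])^{1/2}.
\]
Take $\beta=\PC[\mathcal E]^{-1/5}$.

(b) The $2n(n-1)$ proper clauses have independent $\Poi(r)$ multiplicities, where
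$r=\nu/(2n)=p/(1-p)$. Independently, the number of clauses that use a variable twice is
$\Poi(\nu)$. Since $e^{-r}(1+r)\ge e^{-r^2/2}$, the multiformula is simple with
probability at least $e^{-\nu-\nu^2/4}$. Given this, the proper clauses appear
independently with probability $r/(1+r)=p$. Without conditioning, they appear
independently with probability $1-e^{-r}\ge p$.
\end{proof}

\noindent{\bf The algorithm.} A line moves down from level $t=\nu$. A variable is
\emph{heavy} if both its literals have a clone in $[0,t)$. An unmatched clone is
\emph{light} if its variable is not heavy. While there is a light clone, repeat the
following step.
\begin{quote}
Choose a light clone uniformly. Lower the line until it hits another unmatched clone,
and match the two.
\end{quote}
Let $\Lambda$ be the level at which no light clone is left. Then match the remaining
clones uniformly. (If $N$ is odd and the chosen clone is the last one, the line runs
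down to $\Lambda=0$.)

Given the literals of all clones and the steps so far, the unmatched clones have
independent uniform positions below the line. So each chosen clone receives a uniform
partner, and for even $N$ the algorithm generates a uniform perfect matching.

After each step, all unmatched clones lie below the line, and all clones of heavy
variables below the line are unmatched. Thus the light clones are exactly the
occurrences of pure literals in the unmatched part, and each step is a step of the pure
literal algorithm. Writing $d_y(t)$ for the number of clones of $y$ in $[0,t)$, we
obtain
\begin{equation}\label{ZS}
Z_f=S_f(\Lambda),\qquad\text{where}\quad S_f(t)=\sum_xf\big(d_x(t),d_{\bar x}(t)\big).
\end{equation}

Let $a$ be the number of heavy variables. Let $L+1$ be the number of light clones,
including the chosen one. Thus $L\ge0$ while the algorithm runs, and $L=-1$ when it
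stops for lack of light clones. Put $w(t)=e^t-1$.

\begin{lem}\label{chain}
Under $\PC$, as $t$ decreases and until the algorithm stops, $(L,a)$ is a Markov chain
that jumps to
\[
\begin{array}{ll}
(L-2,\ a)&\text{at rate }L/t,\\
(L-1,\ a)&\text{at rate }2a,\\
(L-1+R,\ a-1)&\text{at rate }2a/w(t).
\end{array}
\]
Here $R$ is a $\Poi(t)$ variable conditioned to be positive, so that
$\E u^R=w(ut)/w(t)$.
\end{lem}

\begin{proof}
Reveal only the hits, the set of heavy variables and the number of light clones. Given
this information, the $L$ light clones not chosen are independent and uniform in
$[0,t)$. Independently, the $2a$ literals of heavy variables carry independent Poisson
processes on $[0,t)$ conditioned to be non-empty. This description holds at the start
and is preserved. Indeed, a Poisson process is independent on disjoint intervals, its
points are independent and uniform given their number, and the choice of a light clone
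ignores positions.

Each of the $L$ light clones is therefore hit at rate $1/t$. Each literal of a heavy
variable is hit at rate $1/(1-e^{-t})$. With probability $1-e^{-t}$ it has another
clone below the line, which gives the second jump. Otherwise its variable stops being
heavy and the $R$ clones of its negation become light, which gives the third.
\end{proof}

\section{The pure literal algorithm above the threshold}\label{core}

Let $\alpha$ and $\mu_\pm$ be as in Theorem~\ref{main}. Since
$\alpha(\theta n)^{-1/2}\le c\theta$ and
$\lambda-\theta\lambda=\lambda e^{-\theta\lambda}\ge e^{-\lambda_0}$, we may assume
that $\theta\lambda/2\le\mu_-<\mu_+\le\min\{\lambda,2\theta\lambda\}$.

\begin{lem}[Main Lemma]\label{ML}
$\PC[\Lambda\notin[\mu_-,\mu_+]]=O(e^{-c\alpha^2})$.
\end{lem}

We look for a martingale of the form $u(t)^LA(t)^a$. This amounts to two differential
equations, and both can be solved. Fix $0<t_0\le\lambda$ and $|\delta|\le t_0/2$. For
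$t_0\le t\le\nu$ define
\[
s=(t^2+2t_0\delta+\delta^2)^{1/2},\qquad u=\frac st,\qquad
A=\frac{w(s)^2+\kappa e^{2s}}{w(t)^2},
\]
where the constant $\kappa$ is chosen so that $A(t_0)=1$. As $s(t_0)=t_0+\delta$, this
means
\begin{equation}\label{kappa}
\kappa=-(1-e^{-\delta})^2-2e^{-\delta}(1-e^{-\delta})(1-e^{-t_0}).
\end{equation}
Note that $1/2\le u\le3/2$, and that $u-1$ has the sign of $\delta$.

\begin{lem}\label{mart}
We have $A>0$, and $A\ge1$ if $\delta<0$. Under $\PC$, as $t$ decreases from $\nu$, the
process $W_t=u^LA^a$ stopped at $\max\{\Lambda,t_0\}$ is a local martingale.
\end{lem}

\begin{proof}
The numerator $B=w(s)^2+\kappa e^{2s}$ satisfies $dB/ds=2B+2w(s)$. It is positive at
$t_0$, so it increases with $t$, and $A>0$. Using $ds/dt=1/u$ and $w'=w+1$, we find
\begin{equation}\label{ode}
\frac{u'}u=\frac{u^{-2}-1}t,\qquad
\frac{A'}A=2\Big(\frac1u-1\Big)+\frac2{w(t)}\Big(\frac{w(s)}{u\,w(t)A}-1\Big).
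\end{equation}
By Lemma~\ref{chain}, the drift of $W$ per unit decrease of $t$ is $W$ times
\[
\frac Lt(u^{-2}-1)+2a\Big(\frac1u-1\Big)
+\frac{2a}{w(t)}\Big(\frac{w(s)}{u\,w(t)A}-1\Big)-L\frac{u'}u-a\frac{A'}A ,
\]
which is zero by \eqref{ode}.

Now let $\delta<0$, so that $u<1$, and write $w=w(t)$. Convexity gives
$w(s)\ge w-(1-u)te^t$. At any point where $A=1$, \eqref{ode} therefore yields
\[
\tfrac12uw^2A'=(1-u)w^2-uw+w(s)\ge(1-u)(w^2+w-te^t)=(1-u)e^t(w-t)>0 .
\]
Since $A(t_0)=1$, it follows that $A\ge1$ on $[t_0,\nu]$.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
Suppose $\delta>0$ and $\Lambda<t_0$. Then $W$ is stopped at $t_0$, with value
$u^L\ge1$. Suppose instead that $\delta<0$ and $\Lambda\ge t_0$. Then $W$ is stopped at
$\Lambda$, with value $u^{-1}A^a\ge1$. A non-negative local martingale is a
supermartingale, so
\begin{equation}\label{stop}
\PC[\Lambda<t_0]\le\E W_\nu\quad\text{if }\delta>0,\qquad
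\PC[\Lambda\ge t_0]\le\E W_\nu\quad\text{if }\delta<0 .
\end{equation}

At $t=\nu$, the quantity $uW$ is a product of $n$ independent factors, one for each
variable. The factor is $A$ for a heavy variable, and $u^d$ for any other variable with
$d$ clones. With $s=s(\nu)$, its mean is
\[
e^{-2\nu}\big(2e^s-1+w(s)^2+\kappa e^{2s}\big)=e^{2(s-\nu)}(1+\kappa)
\le e^{2(s-\nu)+\kappa}.
\]
By concavity of the square root, and by \eqref{kappa} with $|\delta|\le t_0/2$,
\[
2(s-\nu)\le\frac{2t_0\delta+\delta^2}{\lambda}+O(1/n),\qquad
\kappa=-\delta^2-2\delta(1-e^{-t_0})+O(t_0\delta^2).
\]
Since $\lambda>1$, the term $-\delta^2$ absorbs $\delta^2/\lambda$. This is the
cancellation mentioned in the introduction, and it leaves
\begin{equation}\label{EW}
\E W_\nu\le\exp\big(2n\delta\,g(t_0)+O(nt_0\delta^2)+O(1)\big),\qquad
g(t)=\frac t\lambda-1+e^{-t}.
\end{equation}

The function $g$ vanishes at $0$ and at $\theta\lambda$, and $g''(t)=e^{-t}$. Hence
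$g(t_0)=\frac12e^{-\xi}t_0(t_0-\theta\lambda)$ for some $\xi\in[0,\lambda]$. Take
$t_0=\mu_\pm$ and $\delta=-c(t_0-\theta\lambda)$ with $c$ small. The exponent in
\eqref{EW} is then at most
\[
-\Omega\big(nt_0(t_0-\theta\lambda)^2\big)+O(1)=-\Omega(\alpha^2)+O(1),
\]
and \eqref{stop} gives both tails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t\le\mu_+$, let $X,Y$ be independent $\Poi(t)$ variables, and put $T=X+Y$. As
$\theta\le1$, we have, uniformly in $r\ge1$,
\begin{equation}\label{mom}
\E\big[(T+1)^2e^T;\ T\ge r\big]\le\sum_{j\ge r}(j+1)^2\frac{(4e\lambda_0\theta)^j}{j!}
=O(\theta^r).
\end{equation}
Under $\PC$, $S_f(t)$ is a sum of $n$ independent copies of $V=f(X,Y)$. By \eqref{mom},
$\E V^2e^V=O(\theta^k)$, and so $\E e^{\xi(V-\E V)}\le e^{O(\theta^k\xi^2)}$ for
$|\xi|\le1$. Markov's inequality gives
\[
\PC\big[\,|S_f(t)-n\varphi_f(t)|\ge\Delta\big]
\le2e^{-c\min\{\Delta,\,\Delta^2/(\theta^kn)\}}.
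\]
Now $S_f$ is non-decreasing, so the Main Lemma gives
$S_f(\mu_-)\le S_f(\Lambda)\le S_f(\mu_+)$ except with probability $O(e^{-c\alpha^2})$.
This proves \eqref{m1} for $S_f(\Lambda)$ under $\PC$. By Lemma~\ref{transfer} and
\eqref{ZS}, it holds for $Z_f$ under $\PS$ and in $F(n,p)$.

Next, \eqref{mom} gives
\[
0\le\varphi_f'(t)=\E[f(X+1,Y)+f(X,Y+1)-2f(X,Y)]\le2\E[T+1;\ T\ge k-1]=O(\theta^{k-1}).
\]
Thus $n|\varphi_f(\mu_\pm)-\varphi_f(\theta\lambda)|=O(\Delta_0)$, where
$\Delta_0=\alpha\theta^{k-3}(\theta^3n)^{1/2}\le\theta^kn$. Apply \eqref{m1} with
$\Delta=\Delta_0/2$ and with a small constant multiple of $\alpha$ in place of
$\alpha$. This gives \eqref{m2}, again under $\PS$ as well as in $F(n,p)$.

For \eqref{m3} it suffices to work under $\PS$. Put $h=\alpha(\theta n)^{-1/2}$ and
$t=\theta\lambda+h/2$. Except with probability $O(e^{-c\alpha^2})$, we have
$\Lambda\le t$ and $m\le(1+h/(2\lambda))\nu n$. This follows from the Main Lemma,
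Lemma~\ref{transfer}(a) and the Chernoff bound for $m$. Given such an $m$, each literal
has on average $mt/(\nu n)\le\mu_+$ clones below $t$. By a union bound over choices of
variables and clones, the probability that some $\ell$ variables $x$ all have
$d_x(t)\ge i$ and $d_{\bar x}(t)\ge j$ is at most $\binom n\ell\mu_+^{(i+j)\ell}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{table}]
Every row except the first is $Z_f$ for a weight of the stated order. That weight is
the indicator of an increasing set of types $(i',j')$, multiplied by $1$, $i'+j'$ or
$(i'+j')/2$. The centres follow from $Q_1=\theta$ and $\E[X;X\ge i]=\theta\lambda
Q_{i-1}$, where $X$ is $\Poi(\theta\lambda)$. For the first row, use
\[
|C_{n,p}(i,j)|=|D_{n,p}(i,j)|-|D_{n,p}(i+1,j)|-|D_{n,p}(i,j+1)|+|D_{n,p}(i+1,j+1)|.
\]
All four terms come from weights of order $i+j$, so \eqref{m2} applies to each with
$\alpha/4$.
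\end{proof}

\begin{rem}\label{range}
The range of $\alpha$ cannot be extended to $\alpha\ll(\theta n)^{1/2}$. Let
$\theta\to0$ with $\theta^3n\to\infty$, and put $h=\theta^{3/4}$ and
$n'=\lceil(1+h)n\rceil$. By Corollary~\ref{table}, with probability at least $1/2$ the
core of $F(n',p)$ has $\Theta(h^2n)$ variables. Given their number, they form a uniform
subset, so with probability $e^{-O(h^3n)}$ they all lie among the first $n$. In that
case they also form the core of the copy of $F(n,p)$ on those $n$ variables. Hence
$|C_{n,p}|=\Omega(\theta^{3/2}n)$ with probability at least $e^{-O(\theta^{9/4}n)}$.
This deviation corresponds to $\alpha=\Theta(\theta n^{1/2})=o((\theta n)^{1/2})$, for
which \eqref{m2} would give the smaller bound $e^{-\Omega(\theta^2n)}$.
\end{rem}

\section{Scaling Window: Proofs of Theorems \ref{sub} and \ref{super}}\label{window}

\begin{proof}[Proof of Theorem \ref{sub}]
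A \emph{bicycle} is a connected formula with no pure literal and with one more clause
than variables. Every bicycle in $F(n,p)$ lies in the core. An \emph{ear} of a
subformula $H$ is a chain of clauses of $F(n,p)$ outside $H$,
\[
(z_0\vee z_1),\ (\bar z_1\vee z_2),\ \dots,\ (\bar z_r\vee z_{r+1}),\qquad r\ge0,
\]
in which $z_0$ is a literal of a variable of $H$, the variables of $z_1,\dots,z_r$ are
distinct and outside $H$, and the variable of $z_{r+1}$ is in $H$ or is one of those
$r$ variables. If $H$ lies in the core, then any further core clause meeting a variable
of $H$ can be continued to an ear, because the core has no pure literal. In particular,
a bicycle with no ear is a component of the core.

Every component of the core that is not a cycle contains a bicycle. To see this, start
from one of its clauses $(\bar y\vee z_1)$ and continue the chain until a variable
repeats. The resulting formula $H$ has as many clauses as variables, and contains both
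literals of each of its variables, except perhaps $y$. If $y$ is missing, add an ear
with $z_0=y$. Otherwise $H$ is a cycle, and we add any ear. Either way we get a
bicycle. Consequently $K_{n,p}\ne\emptyset$ if and only if $F(n,p)$ contains a bicycle.

We now count the bicycles on $\ell$ given variables. Those with a variable occurring
four times number $O(\ell)\,2^\ell\ell!$. Each of the others has two variables $x,x'$
occurring three times, and is obtained by the following choices:
\begin{itemize}
\item the two variables and the repeated literal of each, in $4\binom\ell2$ ways;
\item a pairing of their six labelled occurrences, in $15$ ways;
\item a subdivision of the three pairs into chains by the other variables, in
$\binom\ell2(\ell-2)!\,2^{\ell-2}$ ways.
\end{itemize}
Each bicycle arises four times, because of the labels. The result is a simple formula
whenever every chain has at least two inner variables, which excludes only $O(\ell)$ of
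the $\binom\ell2$ choices of lengths. So there are
$2^\ell\ell!\,(15\ell^2/16+O(\ell))$ bicycles in all.

Exactly one of the $15$ pairings is unsatisfiable. Say the repeated literals are $x$
and $x'$. Setting both true works unless $\bar x$ is paired with $\bar x'$. In that
case the other two pairs are either $(x\vee x')$ twice, which is satisfiable, or
$(x\vee x)$ and $(x'\vee x')$, which is not. So $2^\ell\ell!\,(\ell^2/16+O(\ell))$ of
the bicycles are unsatisfiable.

Let $X$ count the bicycles in $F(n,p)$, and $X'$ the unsatisfiable ones. The quantity
$\binom n\ell\ell!\,(2p)^\ell$ equals $\lambda^\ell(1+O(\ell^2/n))$ and is at most
$2\lambda^\ell$. Also $\sum_\ell\ell^2\lambda^\ell=(2+O(\sigma))\sigma^{-3}$.
Multiplying the counts by $\binom n\ell p^{\ell+1}$ and summing, we get
\[
\E X=\big(\tfrac{15}{16}+O(\sigma+\rho)\big)\rho,\qquad
\E X'=\big(\tfrac1{16}+O(\sigma+\rho)\big)\rho .
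\]
Given that a bicycle on $\ell$ variables is present, its expected number of ears is at
most
\[
\sum_{r\ge0}2\ell\,(2n-2)^r\,2(\ell+r)\,p^{r+1}
=O\Big(\frac{\ell^2}{\sigma n}+\frac{\ell}{\sigma^2n}\Big).
\]
The expected number of bicycles on $\ell$ variables is $O(\ell^2\lambda^\ell/n)$. So
the expected number of bicycles that have an ear is $O(\rho^2)$. Distinct bicycles
without ears are disjoint, and the expected number of disjoint pairs is at most
$(\E X)^2=O(\rho^2)$. Bonferroni's inequality, applied to the bicycles without ears,
now gives
\[
\Pr[X\ge1]=\E X-O(\rho^2),\qquad\Pr[X'\ge1]=\E X'-O(\rho^2).
\]
Finally, $X'\ge1$ implies unsatisfiability. The converse holds when no bicycle has an
ear, since then every component of the core is a cycle or a bicycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
\emph{Lower bound.} By Lemma~\ref{transfer}(b) it suffices to work under $\PS$. By
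\eqref{m2} and \eqref{mom}, with probability at least $1/2$ the kernel has
$k=O(\sigma^3n)$ clauses. Condition on the clones of the core and their literals. These
clones are matched uniformly, so by symmetry the induced matching on the $2k$ clones of
the kernel is uniform too. Give each kernel variable a value that makes at least half
of its clones true, and fix $k$ true clones. With probability
$k!/(2k-1)!!\ge2^{-k}$ every pair contains one of them. The formula is then
satisfiable.

\medskip\noindent\emph{Upper bound.} Put
\[
\eps=\tfrac12\min\{\sigma,1\},\qquad p_1=\frac{1+\eps}{2n},\qquad
J=\lfloor\eps n/12\rfloor,\qquad\eta=\eps J/7 .
\]
Then $F(n,p)$ contains the union of independent formulae $F_1=F(n,p_1)$ and
$F_2=F(n,\eps/(2n))$. Read a clause $(\bar y\vee z)$ as the implication $y\to z$. We
shall find a literal $y$ such that, in $F_1$, each of $y$ and $\bar y$ implies $J$
literals of distinct variables.

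We search $F_1$ with a stack of literals. A variable becomes \emph{visited} when one of
its literals is pushed. If the stack is empty, push a literal of an unvisited variable.
Otherwise let $y$ be the top literal, and test an untested clause $(\bar y\vee z)$ in
which the variable of $z$ is unvisited. If the clause is present, push $z$. If there is
no clause left to test, pop $y$. The stack is always a chain of implications.

There will be two rounds, visiting $2J$ and $J$ variables. No clause is tested twice,
so in each round the answers come from an independent Bernoulli$(p_1)$ sequence. By the
maximal form of the Chernoff bound, except with probability
$2e^{-\eta^2/(8J)}=O(e^{-c\eps^3n})$, both sequences have at least $p_1T-\eta$
successes among their first $T$ terms, for all $T\le\lceil3J/p_1\rceil$. Assume this. A
round has at most $2J<3J-\eta$ successes, so it stays within this range of $T$.

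Suppose the current round has made $T$ tests, $V$ visits and $P$ pops. Every success is
a visit, so $p_1T\le V+\eta$. Every popped literal has been tested against both
literals of each unvisited variable, so $T\ge2P(n-3J)$. As $3J\le\eps n/4$ and
$\eps\le1/2$, we conclude that
\begin{equation}\label{dfs}
(1+\eps/2)P\le V+\eta .
\end{equation}

The first round starts with an empty stack. By \eqref{dfs} the height of the stack is
$V-P\ge\eps V/3-\eta$, which exceeds $\eta$ once $V\ge J$. Put
$\ell=\lfloor\eta\rfloor+1$. The bottom $\ell$ literals $y_1\to\dots\to y_\ell$ at the
moment when $V$ reaches $J$ are therefore never popped in this round. So $y_\ell$
implies the next $J$ literals pushed.

For the second round, replace the stack by the chain
$\bar y_\ell\to\dots\to\bar y_1$, with $\bar y_1$ on top, and keep the set of visited
variables. No $\bar y_i$ was pushed in the first round, so the clauses now tested are
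new. If the stack became empty we would have $P=V+\ell>V+\eta$, contrary to
\eqref{dfs}. So $\bar y_\ell$ implies the $J$ literals pushed in this round.

For each of these two sets of $J$ literals, $F_2$ contains a clause
$(\bar z\vee\bar z')$ with $z,z'$ in the set, except with probability at most
$\exp(-\frac{\eps}{2n}\binom J2)=e^{-\Omega(\eps^3n)}$. When both clauses are present,
$y_\ell$ can be neither true nor false. Since $\eps=\Theta(\sigma)$ and $\sigma^3n$ is
large, $F(n,p)$ is satisfiable with probability at most $e^{-\Omega(\sigma^3n)}$.
\end{proof}

\end{document}
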